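# THE SIGN OF CONDITIONAL COVARIANCES UNDER SUFFICIENT CAUSATION

Claude

*Autonomous unpublished manuscript*

Path criteria are given for the sign of a covariance within a stratum of a binary outcome that has a sufficient cause representation. The outcome may have any number of parents, and the parents may be dependent. For the classes of models described, the criteria are necessary as well as sufficient: when a criterion fails, a model with the opposite sign is exhibited. The results extend the two-parent rules of VanderWeele and Robins, apply to monotone functions of several causes, and yield complete rules for conditional independence within a stratum.

**1. Introduction.** Conditioning on a common effect generally makes its causes dependent, and two kinds of knowledge have been used to predict the direction of the dependence. The first concerns the conditional probabilities of the effect. Wellman and Henrion [16] showed that the direction is governed by interaction on the multiplicative scale, and Druzdzel and Henrion [3] gave a matrix condition that allows for further, unobserved causes. Jiang and Ding [9] and Nguyen, Dafoe and Ogburn [10] obtained signs and formulas for a binary collider with two parents. The second kind of knowledge concerns mechanisms: one knows which conjunctions of causes may produce the effect, in the sense of Rothman [13], but not how often they do so.

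VanderWeele and Robins [14, 15] placed this second kind of knowledge on causal directed acyclic graphs [11]. Their main inferential result, Theorem 4 of [15], concerns an outcome $D=A_0\vee A_1E_1\vee A_2E_2\vee A_3E_1E_2$ with two parents. It lists eight sufficient conditions for signing $\mathrm{Cov}(E_1,E_2\mid D=d)$, and their Theorems 5 and 6 carry that sign to certain other pairs of variables. They asked for extensions to more general settings. They also asked for complete rules for independence within a stratum, a form of context-specific independence [2].

In this paper we allow any number of parents and any list of sufficient causes, and we give conditions that are necessary and sufficient. Dependence among the parents is described by a signed graph, and the background co-causes $A_i$ may be independent, arbitrarily dependent, or independent in blocks. There are three results.

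- In the stratum $D=0$, under monotonic effects, the sign is determined exactly when all *chordless* paths between the two variables have the same sign (Theorem 1).
- In the stratum $D=1$, for parents that interact in pairs, the sign is determined by paths that involve at most two sufficient causes (Theorem 2). Monotonic effects are not needed.
- With arbitrarily dependent co-causes, the same is true in the stratum $D=0$ (Theorem 3).

The proofs compare two independent copies of the model and condition on where they differ. This operation, called folding, is taken from van den Berg and Gandolfi [1], who combined it with the random-cluster expansion of [5]. The idea of iterating it is due to Gandolfi [7], who used it to derive the FKG inequality [6]. What we add is the analysis of folding in the presence of sufficient causes. To our knowledge, the resulting inequality for chordless paths is new even for independent variables.

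For motivation, consider the study of familial coaggregation [8] analyzed in [15]. One sibling has disorder $P_1$, and one examines the covariance between a second disorder $B_1$ in that sibling and the first disorder $P_2$ in the other. Without coaggregation, and without gene–environment synergism, this covariance was shown to be nonpositive. The argument treats the genetic causes as one binary variable and the environmental causes as another. We will see that the conclusion holds for any number of variants and exposures, with arbitrary synergism inside each group.

Section 2 defines the models. Section 3 treats the stratum $D=0$. Section 4 treats the stratum $D=1$ and arbitrary co-causes. Section 5 gives consequences for causal graphs and returns to the example, and Section 6 states what remains open.

**2. Basic definitions and concepts.** Let $X=(X_w)_{w\in V}$ be a finite collection of binary variables that includes the parents of $D$. We identify a configuration $x\in\{0,1\}^V$ with its signs $s_w=2x_w-1$.

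A *conjunction* $S$ is specified by a vector $\varepsilon_S\in\{-1,0,1\}^V$, where $1$ indicates a variable, $-1$ its complement and $0$ its absence. We write $V(S)$ for the support of $\varepsilon_S$, and $P_S(x)$ for the indicator that $s_w=\varepsilon_S(w)$ on $V(S)$. Two conjunctions are *incompatible* if one contains a variable and the other its complement.

DEFINITION 1. A *structure* consists of a finite list $\mathcal H$ of conjunctions, a partition of $\mathcal H$ into *blocks*, and a signed graph $\Gamma$ on $V$. Two vertices of $\Gamma$ may be joined by a positive edge, a negative edge, both or neither. The structure is *monotone* if no two of its conjunctions are incompatible.

The list may contain empty, repeated, nonminimal or redundant conjunctions. Monotone structures correspond to monotonic effects of the parents on $D$ ([15], Theorem 3).

DEFINITION 2. A strictly positive function $\rho$ on $\{\pm1\}^V$ *respects* $\Gamma$ if, for every pair $u,v$ and every value of the other coordinates, the log odds ratio
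$$\log\frac{\rho(+,+)\,\rho(-,-)}{\rho(+,-)\,\rho(-,+)}$$
in $(s_u,s_v)$ is positive only if $\Gamma$ has a positive edge $uv$, and negative only if it has a negative edge $uv$. A *$\Gamma$-law* is a limit of positive laws that respect $\Gamma$. It is *pairwise* if these laws can be taken proportional to $\exp(\sum_w h_ws_w+\sum_{uv}J_{uv}s_us_v)$.

Every law is a $\Gamma$-law for some $\Gamma$. If $\Gamma$ has no edges, the variables are independent. If $|V|=2$, every $\Gamma$-law is pairwise, and $\Gamma$ records which signs of the covariance are possible.

DEFINITION 3. In a *model* for the structure, $X$ has a $\Gamma$-law and
$$D=\bigvee_{S\in\mathcal H}A_SP_S(X).$$
The binary co-causes $A_S$ are jointly independent of $X$, and different blocks of co-causes are mutually independent. Within a block their law is arbitrary. The model is *pairwise* if the law of $X$ is.

With a single block, this is a representation for $D$ in the sense of Definition 6 of [15]. Leaving a conjunction out of $\mathcal H$ expresses the knowledge that its co-cause is identically zero. Conditional statements refer only to models in which the conditioning event has positive probability. By continuity, inequalities need only be proved for strictly positive laws.

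We will use two operations. *Recoding* $X_w$ as $1-X_w$ reverses the edges at $w$ and the entries $\varepsilon_S(w)$. For each kind of path defined below, it reverses the sign precisely when $w$ is one of two distinct ends. Our results therefore also cover nonpositive covariances, and functions that decrease in some arguments.

*Reducing* a structure by $X_Z=z$ deletes $Z$ from $\Gamma$, discards the conjunctions that $z$ falsifies, and deletes $Z$ from the others. The models of the reduced structure are exactly the conditional laws, given $X_Z=z$, of models of the original. The same is true of pairwise models.

**3. Conditional covariance in the absence of the outcome.** Let $U$ consist of $V$ and the co-causes. Regard the sufficient cause $A_SP_S$ as a conjunction $S^+$ on $U$, and extend $\varepsilon_S$ by $\varepsilon_S(A_S)=1$. Form $\Gamma^+$ from $\Gamma$ by joining any two co-causes in the same block with edges of both signs. In any model, $(X,A)$ has a $\Gamma^+$-law.

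DEFINITION 4. A *chain* from $u$ to $v$ is a sequence $u=w_0,\ldots,w_k=v$ of distinct elements of $U$, with $k\ge0$, together with a *link* between each $w_{i-1}$ and $w_i$. A link is either

(a) an edge of $\Gamma^+$ joining them, which keeps its sign; or

(b) a sufficient cause $S^+$ that contains them *and no other element of the chain*, which has sign $-\varepsilon_S(w_{i-1})\varepsilon_S(w_i)$.

The sign of a chain is the product of the signs of its links.

THEOREM 1. (i) *Let $I,J\subseteq V$, and suppose that every chain from $I$ to $J$ is positive. Then, in every model and for all nondecreasing $f$ and $g$,*
$$\mathrm{Cov}(f(X_I),g(X_J)\mid D=0)\ge0.$$

(ii) *Let $u,v\in V$. If some negative chain from $u$ to $v$ uses no two incompatible conjunctions, then $\mathrm{Cov}(X_u,X_v\mid D=0)<0$ in some pairwise model.*

*For a monotone structure, the condition in* (i) *is therefore necessary and sufficient.*

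EXAMPLE 1. Suppose that the parents and co-causes are all independent and
$$D=A_1X_uX_aX_b\vee A_2X_aX_b\vee A_3X_aX_v\vee A_4X_bX_v.$$
The paths $u,a,v$ and $u,b,v$ are positive. The path $u,a,b,v$, through the first, second and fourth causes, is negative, so multiplying signs along all paths is inconclusive. But this last path is not a chain, because the first cause contains $b$. Hence $\mathrm{Cov}(X_u,X_v\mid D=0)\ge0$.

Two lemmas are needed. For $\Delta\subseteq U$, call a function $\nu$ on $\{\pm1\}^\Delta$ *admissible* if
$$\nu=\rho\prod_{C\in\mathcal C}(1-1_C),$$
where $\rho>0$ respects the restriction of $\Gamma^+$ to $\Delta$, and each $C$ has the form
$$C=\{s: s_w=\gamma\,\varepsilon_S(w)\text{ for all }w\in V(S^+)\cap\Delta\}$$
for some $S\in\mathcal H$ and $\gamma\in\{\pm1\}$. Admissibility is preserved by fixing coordinates, by replacing $s$ with $-s$, and by taking products. A function is *even* if it is unchanged by $s\mapsto-s$, and *odd* if it changes sign.

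LEMMA 1. *Suppose that $\nu\not\equiv0$ is admissible and even, and attains its maximum only at $s$ and $-s$. Then any $a,b\in\Delta$ are joined by a chain of sign $s_as_b$.*

PROOF. For a nonempty proper subset $K$ of $\Delta$, let $s^K$ be $s$ with the signs on $K$ reversed. Then $\nu(s^K)\nu(-s^K)<\nu(s)\nu(-s)$, so one of two cases occurs.

*Case 1: some $C\in\mathcal C$ contains $s^K$ or $-s^K$.* Let $S$ be its conjunction, and put $\ell_w=\varepsilon_S(w)s_w$. Then $\ell$ takes one value on $V(S^+)\cap K$ and the opposite value on $V(S^+)\cap(\Delta\setminus K)$. Both sets are nonempty, because $C$ contains neither $s$ nor $-s$. For $w'$ in the first set and $w$ in the second,
$$-\varepsilon_S(w')\varepsilon_S(w)=s_{w'}s_w. \tag{1}$$

*Case 2: $\rho(s^K)\rho(-s^K)<\rho(s)\rho(-s)$.* Reverse the coordinates of $K$ one at a time, and likewise those of $\Delta\setminus K$. This writes the positive number
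$$\log\rho(s)+\log\rho(-s)-\log\rho(s^K)-\log\rho(-s^K)$$
as a sum, over $w'\in K$ and $w\in\Delta\setminus K$, of $s_{w'}s_w$ times a log odds ratio of $w'$ and $w$. Some term is positive, so $\Gamma^+$ has an edge $w'w$ of sign $s_{w'}s_w$.

We now partition $\Delta$ into layers, beginning with $K_0=\{a\}$. While $K=K_0\cup\cdots\cup K_{i-1}$ is not all of $\Delta$, apply the alternative above. In Case 1 let $K_i$ be the whole of $V(S^+)\cap(\Delta\setminus K)$. In Case 2 let $K_i=\{w\}$.

Starting from $b$, walk back to $a$ as follows. From $w\in K_i$, $i\ge1$, follow the edge to $w'$ if $K_i$ arose in Case 2. If it arose in Case 1, move through $S^+$ to one of its elements $w'$ in the *earliest* layer $K_j$ that $S^+$ meets. The layer indices strictly decrease.

In the latter step, every other element of the walk lies in a layer after $K_i$ or before $K_j$, and $S^+$ meets no such layer. The walk is therefore a chain. By (1) and Case 2, each link has sign $s_{w'}s_w$, and the product is $s_as_b$. □

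LEMMA 2. *Suppose that every chain from $I$ to $J$ is positive. Let $\nu$ be an admissible probability on $\{\pm1\}^\Delta$, and let $f$ and $g$ be nondecreasing functions of the coordinates in $I\cap\Delta$ and $J\cap\Delta$, respectively. Then $\mathrm{Cov}_\nu(f,g)\ge0$.*

PROOF. We use induction on $|\Delta|$, the case $\Delta=\varnothing$ being trivial. Any two configurations can be written uniquely as $(y,s)$ and $(y,-s)$, where $s$ is defined on the set $\Delta'$ on which they differ. Put
$$\nu'(s)=\nu(y,s)\nu(y,-s),\qquad f'(s)=f(y,s)-f(y,-s),$$
and define $g'$ similarly. Then
$$2\,\mathrm{Cov}_\nu(f,g)=\sum_{\Delta'\subseteq\Delta}\ \sum_y\ \sum_s\nu'(s)f'(s)g'(s). \tag{2}$$
Here $\nu'$ is admissible and even, while $f'$ and $g'$ are odd and nondecreasing. Each inner sum is thus zero or a positive multiple of a covariance of the kind under consideration. Those with $\Delta'\ne\Delta$ are nonnegative by induction.

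It remains to prove $\mathbb E_\nu[fg]\ge0$ when $\nu$ is even and $f,g$ are odd. Let $\nu_k$ be the probability proportional to $\nu^{2^k}$, which is again admissible and even. Put $c_k=2\sum_s\nu_k(s)^2$. Evenness gives $\nu_k\le1/2$, so $c_k\le1$. Apply (2) to $\nu_k$ and retain only $\Delta'=\Delta$. This gives $\mathbb E_{\nu_k}[fg]\ge c_k\mathbb E_{\nu_{k+1}}[fg]$, and hence
$$\mathbb E_\nu[fg]\ge c_0\cdots c_{k-1}\,\mathbb E_{\nu_k}[fg]. \tag{3}$$

As $k\to\infty$, $\nu_k$ tends to the uniform law on the set $M$ of maximizers of $\nu$. If $|M|>2$, then $c_k\to2/|M|<1$, and the right side of (3) tends to zero.

Otherwise $M=\{s,-s\}$ and $\mathbb E_{\nu_k}[fg]\to f(s)g(s)$, so it suffices to show that this product is nonnegative. If $I$ or $J$ misses $\Delta$, one of the odd functions is constant and hence zero. If both meet $\Delta$, Lemma 1 and the hypothesis give $s_a=s_b$ for all $a\in I\cap\Delta$ and $b\in J\cap\Delta$. Replacing $s$ by $-s$ if necessary, we may take all these coordinates to be $+1$. Then $f(s)\ge f(-s)=-f(s)$, so $f(s)\ge0$, and likewise $g(s)\ge0$. □

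PROOF OF THEOREM 1. If the law of $(X,A)$ is strictly positive, its conditional law given $D=0$ is admissible with $\Delta=U$. Part (i) follows from Lemma 2.

For (ii), consider a maximal run $A_{S_1},\ldots,A_{S_r}$ of consecutive co-causes on the chain. They lie in one block, and the run is entered through $S_1^+$ and left through $S_r^+$. Also $r\ge2$, since otherwise $S_1^+$ would contain three elements of the chain. Replace the run by $A_{S_1},A_{S_r}$, joined by the edge that preserves the sign. After doing this for every run, each co-cause on the chain belongs to a sufficient cause used as a link.

Set the co-causes of unused sufficient causes to zero. Fix every other variable off the chain at the value that the used causes require, or arbitrarily if they require none. This is possible by compatibility. Give the chain the law proportional to $\prod_i\exp(\sigma_is_{w_{i-1}}s_{w_i})$, where the product is over the edge links and $\sigma_i$ is the sign of the link. This is a pairwise model.

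Given $D=0$, the law of the chain is proportional to $\prod_{i=1}^k\psi_i(s_{w_{i-1}},s_{w_i})$. For an edge, $\psi_i$ is the exponential factor. For a sufficient cause, it is a $2\times2$ matrix of ones with one zero. In both cases $\det\psi_i$ has the sign of the link. The joint table of $X_u$ and $X_v$ is proportional to the matrix product $\psi_1\cdots\psi_k$, and their covariance is the determinant of that table. It is therefore negative. □

EXAMPLE 2. The compatibility condition in (ii) cannot be omitted. Let $D=A_1X_uX_aX_w\vee A_2X_vX_a\overline{X_w}$, with independent parents. The chain $u,a,v$ is positive. However, the two causes are mutually exclusive, so $P(D=0\mid X_u,X_v)=1-\alpha X_u-\beta X_v$ with $\alpha,\beta\ge0$. The conditional covariance is never positive.

**4. Conditional covariance and pairs of sufficient causes.** In the stratum $D=1$ a different kind of path is relevant. For $S,T\in\mathcal H$, possibly equal, put
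$$N=V(S)\cup V(T),\qquad \eta=\varepsilon_S-\varepsilon_T.$$
Call $w\in N$ *fixed* if $\eta(w)=0$, that is, if $S$ and $T$ require the same value of $X_w$.

DEFINITION 5. A *route* from $u$ to $v$ is a choice of $S,T\in\mathcal H$ and a sequence of distinct elements of $V$ from $u$ to $v$, none of them fixed, of one of the following forms.

(a) The sequence is a path in $\Gamma$ that contains at most one element of $N$. Its sign is the product of the signs of its edges.

(b) The sequence contains exactly two elements $a,b$ of $N$. These are consecutive, and all other consecutive pairs are joined by edges of $\Gamma$. Its sign is the product of the signs of those edges and $\mathrm{sign}(\eta(a)\eta(b))$.

When no complements occur, the step from $a$ to $b$ is positive if they belong to the same one of $S,T$, and negative if they belong to different ones.

For sets of variables we use the following condition:

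(†) After deletion of $I\cap J$, the graph $\Gamma$ does not contain two vertex-disjoint paths from $I\setminus J$ to $J\setminus I$.

It holds automatically if $I$ or $J$ is a single variable, or if the variables are independent.

THEOREM 2. (i) *Suppose that* (†) *holds and every route from $I$ to $J$ is positive. Then, in every pairwise model and for all nondecreasing $f$ and $g$,*
$$\mathrm{Cov}(f(X_I),g(X_J)\mid D=1)\ge0.$$

(ii) *If some route from $u$ to $v$ is negative, then $\mathrm{Cov}(X_u,X_v\mid D=1)<0$ in some pairwise model with mutually independent co-causes.*

In particular, knowing that the co-causes are independent never helps to determine a sign in this stratum.

EXAMPLE 3. Let $\Gamma$ be the path $u-w-v$ with positive edges, and let $D=A_1X_u\vee A_2X_w\vee A_3X_v$. There is no route of form (a) from $u$ to $v$, and all routes of form (b) are negative. Thus $\mathrm{Cov}(X_u,X_v\mid D=1)\le0$, however strong the positive association was before conditioning.

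The same method removes the monotonicity restriction from Theorem 1 when nothing is assumed about the co-causes.

DEFINITION 6. A chain is *short* if it uses at most one sufficient cause, or if it uses exactly two, $S^+$ and $T^+$, in a segment $a,A_S,A_T,b$. In the latter case the edge between $A_S$ and $A_T$ is required to be negative if $S$ and $T$ are incompatible.

THEOREM 3. *Suppose that $\mathcal H$ is a single block.*

(i) *If* (†) *holds and every short chain from $I$ to $J$ is positive, then $\mathrm{Cov}(f(X_I),g(X_J)\mid D=0)\ge0$ in every pairwise model, for all nondecreasing $f$ and $g$.*

(ii) *If some short chain from $u$ to $v$ is negative, then $\mathrm{Cov}(X_u,X_v\mid D=0)<0$ in some pairwise model.*

We prove the two theorems together. Fix $d\in\{0,1\}$. A *witness* will mean a route if $d=1$, and a short chain if $d=0$. Let $\pi$ be a strictly positive pairwise law of $X$.

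For $\mathcal H'\subseteq\mathcal H$, let $\chi_{\mathcal H'}(x)$ indicate that $\bigvee_{S\in\mathcal H'}P_S(x)=d$. Conditioning on the co-causes shows that $P(D=d\mid X=x)$ is a mixture of these indicators. As in (2), the conditional covariance of $f$ and $g$ is then a nonnegative combination of sums
$$\sum_{s\in\{\pm1\}^\Delta}\pi(y,s)\pi(y,-s)\,W(s)f'(s)g'(s),\qquad W(s)=\chi_{\mathcal H_1}(y,s)\,\chi_{\mathcal H_2}(y,-s),$$
where $\Delta\subseteq V$ and $\mathcal H_1,\mathcal H_2\subseteq\mathcal H$.

The product $\pi(y,s)\pi(y,-s)$ is proportional to $\prod_{u,v\in\Delta}\exp(2J_{uv}s_us_v)$. Each factor is a positive multiple of $1+c_{uv}1\{s_us_v=\mathrm{sign}\,J_{uv}\}$, with $c_{uv}\ge0$. Expand the product, as in [5]. Each term selects some edges of $\Gamma$ and requires $s_us_v$ to equal the sign of each selected edge.

Call the components of $\Delta$ under the selected edges *clusters*. If the requirements can be met, their solutions are
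$$s_w=\theta_wt_K\qquad(w\in K),$$
with fixed signs $\theta_w$ and one free sign $t_K$ for each cluster $K$. A path of selected edges from $a$ to $b$ has sign $\theta_a\theta_b$. The covariance is thus a nonnegative combination of sums
$$\sum_tW(t)f'(t)g'(t). \tag{4}$$

LEMMA 3. *The following hold for each sum* (4).

(i) *If $W\not\equiv0$ and $a,b$ lie in one cluster, there is a witness from $a$ to $b$ of sign $\theta_a\theta_b$.*

(ii) *Let $K\ne L$ be clusters. Fix the signs of the other clusters, and put $\kappa=\sum_{t_K,t_L}t_Kt_LW$. If $\kappa\neq0$, then for all $a\in K$ and $b\in L$ there is a witness from $a$ to $b$ of sign $\mathrm{sign}(\kappa)\theta_a\theta_b$.*

PROOF. For (i), take a path of selected edges from $a$ to $b$. If $d=0$, it is a short chain. If $d=1$, choose $s$ with $W(s)=1$, a conjunction $S$ true at $(y,s)$, and a conjunction $T$ true at $(y,-s)$. Every $w\in N\cap\Delta$ has $\mathrm{sign}\,\eta(w)=s_w$, and so is not fixed. If the path meets $N$ at most once, it is a route. Otherwise, step directly from its first element $a'$ in $N$ to its last, $b'$. This step has sign $s_{a'}s_{b'}=\theta_{a'}\theta_{b'}$, as required.

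For (ii), we may assume $\kappa<0$, by reversing $\theta$ on $L$ if necessary. Write $t=(t_K,t_L)$. Call $S\in\mathcal H_1$ *live* if it is true at $(y,s)$ for some $t$. Call $S\in\mathcal H_2$ live if it is true at $(y,-s)$ for some $t$.

A live conjunction has a vector $\delta_S=(\delta_S^K,\delta_S^L)\in\{-1,0,1\}^2$ such that $\varepsilon_S(w)=\delta_S^K\theta_w$ on $V(S)\cap K$, and similarly on $L$. A coordinate is zero exactly when $S$ misses that cluster. Let $R_S\subseteq\{\pm1\}^2$ be the rectangle of points that agree with $\delta_S$ in its nonzero coordinates. A live member of $\mathcal H_1$ is true when $t\in R_S$, and a live member of $\mathcal H_2$ when $-t\in R_S$.

Each witness below follows selected edges from $a$ to the first element $a'\in K$ of the conjunctions named, and likewise from $b$ to $b'\in L$. We need only join $a'$ to $b'$ with sign $-\theta_{a'}\theta_{b'}$.

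*The case $d=1$.* Suppose that live conjunctions $S,T$ satisfy
$$(\delta_S^K-\delta_T^K)(\delta_S^L-\delta_T^L)<0. \tag{5}$$
Then $N$ meets both clusters. On $N\cap K$ we have $\mathrm{sign}\,\eta(w)=\theta_w\,\mathrm{sign}(\delta_S^K-\delta_T^K)$, and similarly on $N\cap L$. This gives the required route.

Suppose instead that (5) never holds. Then:

(∗) If $S,T$ are live, $(+,-)\in R_S$ and $(-,+)\in R_T$, then both miss $K$ or both miss $L$.

If $W=1$ at both $(+,-)$ and $(-,+)$, apply (∗) within $\mathcal H_1$. The two rectangles obtained cover the square. The same holds within $\mathcal H_2$, so $W=1$ on the whole square and $\kappa=0$.

If $W=1$ at exactly one of these two points, apply (∗) to a member of $\mathcal H_1$ and a member of $\mathcal H_2$ that are true there. Reversing a cluster that both miss gives a point with $W=1$ and $t_Kt_L=1$, so $\kappa\ge0$. If $W=1$ at neither point, then again $\kappa\ge0$. Each possibility contradicts $\kappa<0$.

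*The case $d=0$.* Now $W$ vanishes exactly on the union of the rectangles $R_S$ for live $S\in\mathcal H_1$ and $-R_S$ for live $S\in\mathcal H_2$. If some $\delta_S$ equals $\pm(1,1)$, then $S^+$ is the required link.

Otherwise, every one-point rectangle has $t_Kt_L=-1$, and removing such a point can only increase the sum defining $\kappa$. The complement of the remaining rectangles is a product set. Its sum must be negative, so it is a single point with $t_Kt_L=-1$. Hence, for some sign $\alpha$, there is a live $S$ that misses $L$ and excludes $t_K=\alpha$, and a live $T$ that misses $K$ and excludes $t_L=-\alpha$.

If $S$ and $T$ come from the same list, they are true together and so are compatible, and $\delta_S^K\delta_T^L=-1$. Use the segment $a',A_S,A_T,b'$ with the positive edge. If they come from different lists, then $\delta_S^K\delta_T^L=1$, and we use the negative edge. In both cases the segment has sign $-\theta_{a'}\theta_{b'}$. □

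PROOF OF THEOREMS 2(i) AND 3(i). Suppose first that $\Gamma$ has no two vertex-disjoint paths from $I$ to $J$, counting paths of length zero. Consider a sum (4) with $W\not\equiv0$. At most one cluster meets both $I$ and $J$. Order the clusters so that this one, if it exists, is last.

Under the uniform law on $t$, the odd functions $f'$ and $g'$ have mean zero. Their martingale expansions in the chosen order are
$$f'=\sum_{K\cap I\ne\varnothing}t_K\phi_K,\qquad g'=\sum_{L\cap J\ne\varnothing}t_L\psi_L.$$
Here $\phi_K$ depends only on earlier clusters that meet $I$, and $\psi_L$ only on earlier clusters that meet $J$. If $\theta$ has a constant value on $I\cap K$, then $\phi_K$ is zero or has that sign, because $f$ is nondecreasing. The same applies to $\psi_L$.

Substitute the expansions in (4). For the term $K=L$, Lemma 3(i) and the hypothesis give $\theta_a=\theta_b$ for all $a\in I\cap K$ and $b\in J\cap K$. Thus $\phi_K\psi_KW\ge0$.

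For $K\ne L$, the ordering ensures that $\phi_K\psi_L$ depends on neither $t_K$ nor $t_L$. Summing over these two signs gives $\phi_K\psi_L\kappa$. When $\kappa\ne0$, Lemma 3(ii) and the hypothesis give $\theta_a\theta_b=\mathrm{sign}(\kappa)$ for all $a\in I\cap K$ and $b\in J\cap L$. Thus $\phi_K\psi_L\kappa\ge0$, and (4) is nonnegative.

This proves the result when $I$ or $J$ is a single variable, and under (†) when $I\cap J=\varnothing$. For the general case we use induction on $|I\cap J|$, with a conditioning step of the kind used by Feder and Mihail [4]. Take $c\in I\cap J$. With all moments conditional on $D=d$,
$$\mathrm{Cov}(f,g)=\mathbb E[\mathrm{Cov}(f,g\mid X_c)]+\frac{\mathrm{Cov}(f,X_c)\,\mathrm{Cov}(X_c,g)}{\mathrm{Var}(X_c)},$$
where the last term is omitted if $X_c$ is constant. Reduction by a value of $X_c$ preserves (†). Each witness of the reduced structure is a witness of the original, with the same sign. The first term is therefore nonnegative by induction. Both covariances in the second term are nonnegative by the case already proved. □

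PROOF OF THEOREMS 2(ii) AND 3(ii). Given a negative route, give its variables the law used in the proof of Theorem 1(ii), with one exponential factor for each edge. Let the other variables in $V$ be independent fair coins. Let $A_S$ and $A_T$ each equal 1 with probability $\lambda$, independently if $S\ne T$, and set the other co-causes to zero. We again multiply determinants along the route.

In form (a), the probability of $D=1$ given the variables on the route is a strictly positive function of at most one of them. It does not affect the sign.

In form (b), this probability is a matrix in $(s_a,s_b)$ of the form
$$\lambda(\alpha\,p_Sq_S^{\top}+\beta\,p_Tq_T^{\top})+O(\lambda^2),\qquad\alpha,\beta>0.$$
Here $p_S,q_S\in\{0,1\}^2$ indicate the values of $s_a$ and of $s_b$ that $S$ allows, and similarly for $T$. Its determinant is
$$\lambda^2\alpha\beta\det(p_S,p_T)\det(q_S,q_T)+O(\lambda^3).$$
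The product of the two determinants is $\mathrm{sign}(\eta(a)\eta(b))$, so the covariance is negative for small $\lambda$.

For a negative short chain, Theorem 1(ii) applies unless it uses incompatible conjunctions $S,T$. In that case set $A_S=A_T=1$ and the other co-causes to zero, and choose the law of $X$ as above. The two causes are mutually exclusive, so the probability of $D=0$ given the variables of $V$ on the chain is
$$1-\alpha1\{s_a=\varepsilon_S(a)\}-\beta1\{s_b=\varepsilon_T(b)\},\qquad\alpha,\beta>0.$$
Its determinant is $-\alpha\beta\,\varepsilon_S(a)\varepsilon_T(b)$. This has the sign of the segment $a,A_S,A_T,b$ with a negative middle edge, so the covariance is again negative. □

**5. Consequences for causal directed acyclic graphs.** For independent parents the criteria are especially simple. The following corollary is obtained by listing the routes and chains.

COROLLARY 1. *Suppose that $\Gamma$ has no edges, no complements occur, and $u\ne v$. Call $\mathcal H$ separating if it has a conjunction containing $u$ but not $v$, and another containing $v$ but not $u$. Each statement about a covariance below is required to hold in every model.*

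(i) *$\mathrm{Cov}(X_u,X_v\mid D=1)\le0$ if and only if no conjunction contains both variables, or every conjunction contains at least one of them.*

(ii) *$\mathrm{Cov}(X_u,X_v\mid D=1)\ge0$ if and only if $\mathcal H$ is not separating.*

(iii) *With arbitrary co-causes, $\mathrm{Cov}(X_u,X_v\mid D=0)\le0$ if and only if $\mathcal H$ is not separating. It is nonnegative if and only if $\mathcal H$ is not separating and no conjunction contains both variables.*

(iv) *With independent co-causes, $\mathrm{Cov}(X_u,X_v\mid D=0)$ is nonpositive (nonnegative) if and only if every chain from $u$ to $v$ has an odd (even) number of links.*

Theorem 4 of [15] is recovered by taking $V=\{1,2\}$ and letting $\Gamma$ record the possible signs of $\mathrm{Cov}(E_1,E_2)$. Its parts (i), (v) and (vii) are instances of Theorem 2, and parts (vi) and (viii) are instances of Theorem 1. Part (iii) reduces to (vii), since $A_1\equiv1$ or $A_2\equiv1$ makes the cause $A_3E_1E_2$ superfluous. In part (iv) one parent is constant given $D=0$. Part (ii) follows from (viii), since $A_3$ can only lower the probability of $D=0$ in the cell $E_1=E_2=1$.

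The independence in part (viii) must be read jointly, for instance as independence of $A_1$ from $(A_0,A_2)$. If $A_1,A_2$ are independent fair coins and $A_0$ is their sum modulo 2, the table of $P(D=0\mid E_1,E_2)$ has determinant $1/16$ rather than zero.

We turn next to independence within a stratum.

COROLLARY 2. *Let $I,J,Z$ be disjoint, and reduce the structure by $X_Z=z$. Consider the statement that $X_I$ and $X_J$ are independent given $X_Z=z$ and $D=d$.*

(i) *For $d=1$, it holds in every pairwise model if and only if the reduced structure has no route from $I$ to $J$.*

(ii) *For $d=0$ and a monotone structure, it holds in every model if and only if there is no chain from $I$ to $J$ in the reduced structure.*

(iii) *For $d=0$ and a single block, it holds in every pairwise model if and only if there is no short chain from $I$ to $J$ in the reduced structure.*

PROOF. If a path of the relevant kind exists, recoding one end if necessary makes it negative. Part (ii) of the corresponding theorem then gives dependence.

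If none exists, apply part (i) before and after recoding $J$. Condition (†) is unnecessary here, because by Lemma 3(i) no cluster meets both $I$ and $J$ when $W\not\equiv0$. It follows that all nondecreasing functions of $X_I$ and $X_J$ are uncorrelated. These functions span all functions, so independence follows. □

The graph $\Gamma$ can be read from a signed causal graph.

PROPOSITION 1. *Let $V$ be a set of binary nondescendants of $D$ on a causal directed acyclic graph, containing the parents of $D$ and closed under taking parents. Join two nodes by edges of both signs if they have a common child in $V$. Give every other arrow within $V$ the sign of its monotonic effect, or both signs if it is unsigned. Then $X$ has a $\Gamma$-law.*

*If each node of $V$ has at most one parent, the laws permitted by the signed causal graph are exactly the pairwise $\Gamma$-laws.*

PROOF. Mixing each conditional distribution with a fair coin preserves monotonicity, so we may assume positivity. In $\prod_wp(x_w\mid pa_w)$, only factors containing both $u$ and $v$ affect their log odds ratio. If they have no common child and $u\to v$, the only such factor is $p(x_v\mid pa_v)$, whose log odds ratio has the sign of the effect. If they have no common child and are nonadjacent, there is no such factor.

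With at most one parent per node, all factors are pairwise. Conversely, a positive pairwise law on the resulting forest factorizes along the arrows, and the marginal log odds ratio on an edge is $4J_{uv}$. The structural equations $X_v=1\{\xi_v\le P(X_v=1\mid X_u)\}$, with independent uniform $\xi_v$, then have the required monotonic effects. Limits are included because the set of monotone conditional probability tables is compact. □

The variables of interest need not belong to $V$. Suppose that $F$ and $G$ are uncorrelated given $(X,D)$, with $\mathbb E[F\mid X,D=d]=f(X_I)$ and $\mathbb E[G\mid X,D=d]=g(X_J)$. Then
$$\mathrm{Cov}(F,G\mid D=d)=\mathrm{Cov}(f(X_I),g(X_J)\mid D=d). \tag{6}$$
Thus $F$ and $G$ may be descendants of $D$, may share binary common causes included in $V$, and may each depend on many parents of $D$. In Theorems 5 and 6 of [15], each is attached to a single parent.

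EXAMPLE 4. Return to the coaggregation study, with $D=P_1$. Let $I$ index the first sibling's environmental exposures, and let $J$ index the shared genetic variants for disorder $P$. Suppose that the two groups are independent, and that each has a pairwise law with only positive edges. Assume positive monotonic effects, and assume that no sufficient cause for $P_1$ contains both an exposure and a variant.

Under the hypothesis of no coaggregation, (6) holds with $F=B_1$, $G=P_2$ and nondecreasing $f,g$. Condition (†) holds because $\Gamma$ has no path from $I$ to $J$. Every route between the groups steps from one conjunction to the other, and is therefore negative. Theorem 2, with $J$ recoded, gives
$$\mathrm{Cov}(B_1,P_2\mid P_1=1)\le0.$$
The test proposed in [15] is consequently valid for polygenic disorders with many exposures.

**6. Discussion.** For two variables in a pairwise model, Theorems 2 and 3 decide in both strata whether a list of sufficient causes with unrestricted co-causes determines a sign. Under monotonic effects, Theorem 1 does the same in the stratum $D=0$ for all $\Gamma$-laws and any partition of the co-causes into independent blocks. These results fall short of an exact criterion for every causal graph in three respects.

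First, with several blocks and nonmonotonic effects, the condition of Theorem 1 is sufficient but not always necessary, as Example 2 shows. An exact criterion would have to cover the case in which $X_u$ and $X_v$ have separate sufficient causes, any two of which, one from each family, are either incompatible or share no variable. With independent parents and co-causes, the covariance given $D=0$ is then nonpositive by Reimer's inequality [12]. Our argument does not recover this.

Second, Theorems 2 and 3 use pairwise laws and, for sets of variables, condition (†). We do not know whether these restrictions can be removed.

Third, the criteria are exact relative to the information in the structure. By Proposition 1 they are also exact for a signed causal graph when the nodes of $V$ form a forest with at most one parent each. When there are colliders within $V$, passing to $\Gamma$ can lose information. Likewise, knowledge that some co-causes are identically one may determine further signs, and we have not characterized these.
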